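# Nodal deficiency is the Morse index in the space of all partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko, Kuchment and Smilansky proved that the nodal deficiency of a generic eigenfunction is the Morse index of the partition energy under smooth deformations of its nodal partition. We prove this for every eigenfunction and every non-bipartite critical partition, in every dimension, with no regularity assumption on the domain or the interfaces. We also prove a Morse lemma in the singular space of all partitions, where junctions may move, split or reconnect. It shows that the nodal deficiency of every eigenfunction is the topological Morse index in that space. In particular, strictly stable partitions, bipartite or not, are local minimizers against arbitrary competitors.

## 1. Known results and new results

Let $\Omega$ be a connected, relatively compact open subset of a smooth Riemannian manifold $M$ of dimension $d\ge2$. No regularity of $\partial\Omega$ is assumed, and $\Omega$ may be a closed manifold. Let $H=-\Delta+V$, with $V\in C^\infty(M)$ real and form domain $H^1_0(\Omega)$. Norms without subscripts are $L^2$ norms.

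Fix $\nu\ge2$. A *partition* is a family $P=(D_1,\dots,D_\nu)$ of disjoint nonempty connected open subsets of $\Omega$. Its energy is $\Lambda(P)=\max_j\lambda_1(D_j)$.

### Previous work

- Helffer, Hoffmann-Ostenhof and Terracini [HHT] identified the bipartite minimizers of $\Lambda$ with the nodal partitions of Courant-sharp eigenfunctions.
- Berkolaiko, Kuchment and Smilansky [BKS] showed that smooth bipartite critical equipartitions are exactly the smooth nodal partitions. For a generic $n$-th eigenfunction, the Hessian of $\Lambda$ is nondegenerate of index $n-\nu$.
- Berkolaiko, Canzani, Cox and Marzuola [BCCM1] allowed multiple eigenvalues and non-bipartite partitions, still with smooth interfaces. They used the Dirichlet-to-Neumann formulas of [CJM, BCHS].
- The strongest result I know is that of Berkolaiko, Canzani, Cox, Kuchment and Marzuola [BCCKM]. They prove the index formula for piecewise smooth partitions **in dimension two**.

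These index theorems compare a partition only with its **diffeomorphic images**. For non-bipartite partitions of surfaces, index zero was known to imply minimality within a homological class that pins the odd junctions [BCCM2, BCCKM]. Section 6 of [BKS] asks for a theory at the singular points of the space of partitions, where different topological types meet.

### The space of all partitions

We use the standard relaxation [CTV, CL]:
$$\mathcal X=\{Y\in H^1_0(\Omega)^\nu:\ Y_j\ge0,\ Y_iY_j=0\text{ for }i\ne j\},\qquad \mathcal S=\{v\in\mathcal X:\ \|v_j\|=1\ \forall j\}.$$
Both spaces carry the $H^1$ topology. Elements of $\mathcal S$ are called *states*. Put
$$R_j(v)=\int|\nabla v_j|^2+Vv_j^2,\qquad \Lambda(v)=\max_jR_j(v),\qquad \widehat Y_j=Y_j-\sum_{i\ne j}Y_i .$$
The ground states of any partition form a state with the same energy.

A state $u$ is *critical* if $\Lambda(v)\ge\Lambda(u)-o(\|v-u\|)$ as $\|v-u\|\to0$ with $v\in\mathcal S$.

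**Theorem 1.** Let $u\in\mathcal S$ and $\lambda=\Lambda(u)$. The following are equivalent.

1. $u$ is critical.
2. There are $c_j>0$ with $\sum c_j=1$ such that the functions $U_j=\sqrt{c_j}\,u_j$ satisfy $(H-\lambda)U_j\le0\le(H-\lambda)\widehat U_j$ in the sense of distributions.
3. There are $c_j>0$ with $\sum c_j=1$, and a relatively closed set $K\subset\Omega$ of capacity zero, with the following property. Near each point of $\Omega\setminus K$, all components of $U=(\sqrt{c_j}\,u_j)_j$ other than some pair $U_i,U_j$ vanish, and $(H-\lambda)(U_i-U_j)=0$.

In this case $c$ is unique, $U$ is continuous in $\Omega$, and $Z=\{U=0\}$ has measure zero. One can choose $K\subset Z$ so that $\Gamma=Z\setminus K$ is a smooth hypersurface on which $\nabla(U_i-U_j)\neq0$.

For minimizers, the inequalities in condition 2 are due to [CTV, HHT]. The implication $2\Rightarrow3$ is an application of known regularity theory.

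For a critical state set $D_j=\{U_j>0\}$ and $\psi=\sum U_j$. Define
$$\mathcal H=\{w\in H^1(\Omega\setminus Z):\ \text{the two traces of $w$ on $\Gamma$ are opposite},\ |w|\in H^1_0(\Omega)\}.$$
The form $\int|\nabla w|^2+Vw^2$ on $\mathcal H$ defines an operator $H_u$, which generalizes the partition Laplacian of [BCHS]. We show in §4 that it has discrete spectrum and that $H_u\psi=\lambda\psi$. Let $n-1$ be the number of its eigenvalues below $\lambda$, counted with multiplicity, and let $m$ be the multiplicity of $\lambda$. The *deficiency* is
$$\delta=n-\nu .$$

Call $u$ *bipartite* if there are signs $\sigma_j=\pm1$ that are opposite on the two sides of $\Gamma$. Then $H_u$ is unitarily equivalent to $H$.

The nodal partition of **every** sign-changing eigenfunction of $H$ gives a bipartite critical state, by condition 3 and fact (C) of §2. In that case $\delta$ is the usual nodal deficiency. The critical partitions of [BCCKM] also satisfy condition 3.

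### Main results

**Theorem 2 (Morse lemma).** Let $u$ be a critical state. There are a ball $B\subset\mathbb R^\delta$ centred at $0$, a pointed metric space $(\mathcal T,p_0)$, and a homeomorphism $(s,p)\mapsto v(s,p)$ of $B\times\mathcal T$ onto a neighbourhood of $u=v(0,p_0)$ in $\mathcal S$, such that
$$\Lambda(v(s,p))=\lambda-|s|^2+g(p)$$
with $g$ continuous. Moreover:

- (a) If $u$ is bipartite, then $g\ge0$, whatever the multiplicity $m$.
- (b) If $m=1$, then $g(p)>0$ for $p\ne p_0$, whether or not $u$ is bipartite.

In both cases, with $O$ ranging over the neighbourhoods of $u$ in $\mathcal S$,
$$\varprojlim_O H_k\big(O,\,O\cap\{\Lambda<\lambda\};\mathbb Z\big)=\begin{cases}\mathbb Z,&k=\delta,\\0,&k\ne\delta.\end{cases}$$

Thus the nodal deficiency of any eigenfunction is a topological invariant of the germ of $\Lambda$ at its nodal partition.

For the Hessian, suppose that the $D_j$ are connected. Let $\mathcal V$ be any linear space of smooth compactly supported vector fields on $M$ whose flows preserve $\Omega$. Assume that it contains all fields compactly supported in $\Omega$. Write $\exp X$ for the time-one flow, and put $\mu_j(X)=\lambda_1(\exp(-X)D_j)$.

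**Theorem 3 (Hessian, in every dimension).** The map $\mu=(\mu_j)$ is smooth on finite-dimensional subspaces of $\mathcal V$ and is transversal to the diagonal of $\mathbb R^\nu$ at $0$. The tangent space to the equipartitions $\{\mu_1=\dots=\mu_\nu\}$ is $T=\ker d\mu(0)$, and $0$ is a critical point of $\Lambda$ on them. The Hessian on $T$ has index exactly $\delta$.

If the Hessian is nonpositive on a subspace of $T$ that contains no nonzero field tangent to $\Gamma$, then that subspace has dimension at most $\delta+m-1$.

Here the equipartitions are regarded as a manifold inside any finite-dimensional subspace of $\mathcal V$ on which transversality holds. For $m=1$, the last assertion is the nondegeneracy statement of [BKS].

**Corollary 4 (local minimality).**

- (a) A local minimizer of $\Lambda$ on $\mathcal S$, in the $L^2$ distance, is critical and has $\delta=0$.
- (b) If $u$ is critical with $\delta=0$ and $m=1$, there are $\kappa,\varepsilon>0$ such that
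$$\Lambda(v)\ge\lambda+\kappa\|v-u\|^2\qquad\text{for }v\in\mathcal S,\ \|v-u\|<\varepsilon .$$
Also, every partition $P'$ with $\sum_j|D'_j\setminus D_j|<\varepsilon$ has $\Lambda(P')\ge\lambda$, with equality only if its state is $u$.
- (c) The conclusions of (b) hold, modulo rotations, for the partition of the disc into five equal sectors (with $V=0$).

The competitors in (c) may move the five-fold junction or split it into triple junctions. For three sectors, global minimality was recently proved by Sundqvist [Su]. I do not claim global minimality for five. I also leave open the sign of $g$ for general non-bipartite states with $m>1$.

## 2. Preliminaries

Put $W=V-\lambda$ and
$$q(w,z)=\int\nabla w\cdot\nabla z+Wwz,\qquad q(w)=q(w,w),\qquad E(Y)=\sum_jq(Y_j).$$
For $a\in(0,\infty)^\nu$ and $v\in\mathcal S$, write $av=(a_jv_j)_j$. Then
$$E(av)=\sum a_j^2(R_j(v)-\lambda)\le|a|^2(\Lambda(v)-\lambda).\tag{1}$$

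We use three known facts.

**(A)** Let $\mathsf T=\{x\in[0,\infty)^\nu:x_ix_j=0\text{ for }i\ne j\}$. Suppose a $\mathsf T$-valued map $\Phi$ on a smooth bounded Riemannian domain of dimension $k\ge3$ minimizes $\sum\int|\nabla\Phi_j|^2$ for its boundary values. Then $\Phi$ is locally Lipschitz [GS]. The set of points in the closure of at least three of the sets $\{\Phi_j>0\}$ has locally finite $(k-2)$-dimensional Hausdorff measure [Al, Theorems 1.5 and 1.7(B), arXiv numbering].

**(B)** Sets of $\sigma$-finite $(d-2)$-dimensional measure have capacity zero. If $K\subset\Omega$ is relatively closed and has capacity zero, then $\Omega\setminus K$ is connected and $H^1_0(\Omega\setminus K)=H^1_0(\Omega)$.

**(C)** If $(H-\lambda)\omega=0$ and $\omega$ vanishes on no open set, then $\{\omega=0,\nabla\omega=0\}$ lies in countably many submanifolds of codimension two.

To recall why, each zero has finite order $k$ by unique continuation, and its leading Taylor polynomial is harmonic. If $k\ge2$, some derivative of order $k-2$ has a nonzero trace-free Hessian there, which has rank at least two. So two derivatives of order $k-1$ have independent differentials, and both vanish at all zeros of order $k$.

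**Flows.** Let $A=X\cdot\nabla+\eta$, with $X$ and $\eta$ smooth and compactly supported in $\Omega$. Then $e^Ah$ is $h\circ\exp X$ times a smooth positive function. Let $\Psi_A:\mathcal S\to\mathcal S$ apply $e^A$ to each component and normalize. Thus $\Psi_{-A}=\Psi_A^{-1}$.

When $A$ ranges over a finite-dimensional space, a change of variables shows the following.

- $\Psi_Av$ is jointly continuous in $(A,v)$.
- As a map into $L^2$, it is differentiable in $A$, with jointly continuous derivative.
- $R_j(\Psi_Av)$ is smooth in $A$, and all its $A$-derivatives are jointly continuous.

We may therefore use the implicit function theorem in $A$, with $v$ as a continuous parameter. Define
$$\ell_j(A)=\tfrac{d}{dt}R_j(\Psi_{tA}u)\big|_{t=0}.$$

The next lemma is Almgren's frequency argument (compare [TT]). We include it because our functions are not yet known to be continuous.

**Lemma 5.** Let $0\ne h\in H^1_0(\Omega)$ satisfy $\frac d{dt}q(e^{tA}h)|_{t=0}=0$ for all $A$. Then $h\neq0$ almost everywhere.

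*Proof.* The hypothesis says that
$$\int(|\nabla h|^2+Wh^2)\eta+h\nabla h\cdot\nabla\eta=0,\tag{2}$$
$$\int(|\nabla h|^2+Wh^2)\operatorname{div}X+h^2X\cdot\nabla W-2\langle\nabla_{\nabla h}X,\nabla h\rangle=0.\tag{3}$$
For small geodesic balls $B_r=B_r(x)$, set
$$b(r)=\int_{\partial B_r}h^2,\qquad e(r)=\int_{B_r}|\nabla h|^2+Wh^2,\qquad J=e+b/r.$$
The Poincaré inequality $\int_{B_r}h^2\le C(r^2\int_{B_r}|\nabla h|^2+rb)$ gives
$$|e|+\int_{B_r}|\nabla h|^2+r^{-2}\int_{B_r}h^2+b/r\le CJ$$
for small $r$, locally uniformly in $x$. Radial test functions and fields in (2) and (3) give, for almost every $r$,
$$e=\int_{\partial B_r}h\,\partial_rh,\qquad b'=\Big(\frac{d-1}r+O(r)\Big)b+2e,$$
$$e'=\frac{d-2}re+2\int_{\partial B_r}(\partial_rh)^2+O(rJ).$$
Where $b>0$, Cauchy–Schwarz shows that $N=rJ/b$ satisfies $N'\ge-CrN$.

Suppose $b(r_0)>0$. On any interval $(r_1,r_0]$ where $b>0$, we get $N\le CN(r_0)$ and hence $(\log b)'\le C'/r$. So $b>0$ on all of $(0,r_0]$, and for small $r$
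$$0<\int_{B_{2r}}h^2\le C''\int_{B_r}h^2.\tag{4}$$
The support of $h$ is therefore open and closed in $\Omega$, so (4) holds at every point.

Hölder's inequality, Sobolev's inequality and the Caccioppoli inequality from (2) give
$$\int_{B_r}h^2\le C\big(r^{-d}|B_r\cap\{h\ne0\}|\big)^{1/d}\int_{B_{2r}}h^2 .$$
By (4), the set $\{h=0\}$ has no density point. ∎

## 3. Proof of Theorem 1

### $2\Rightarrow1$

Testing both inequalities with $U_j$ gives $q(U_j)=0$. For $Y\in\mathcal X$ let $\rho(Y)=\sum_j|Y_j-U_j|\in H^1_0(\Omega)$. Then
$$E(Y)=q(\rho(Y))+2\sum_jq(\widehat U_j,Y_j),\qquad q(\widehat U_j,Y_j)\ge0.\tag{5}$$

To verify the identity, work on a measurable set where only $U_i$ and $Y_k$ can be nonzero. Gradients vanish almost everywhere on zero sets. On this set $\rho=|Y_i-U_i|$ if $k=i$, and $\rho=Y_k+U_i$ otherwise. Expand the square and use $E(U)=0$.

Identity (5) is a form of the convexity of energy for maps into trees (compare [GS, WZ]). It will replace Taylor's formula.

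By (1) and (5),
$$\Lambda(v)-\lambda\ge\sum c_j(R_j(v)-\lambda)=E(\sqrt c\,v)\ge-C\|v-u\|^2.\tag{6}$$
So $u$ is critical. Also $c\cdot\ell(A)=0$ for all $A$.

### $1\Rightarrow2$

*Step 1: multipliers.* Let $I=\{j:R_j(u)=\lambda\}$. Consider the normalized variations $(u_j+tz_j)\circ\exp(tX)$, where $z_j\in H^1_0(\Omega)$ and $|z_j|\le Cu_j$. They move $u$ by $O(t)$ in $L^2$. For $j\in I$, the derivative of $R_j$ is $2q(u_j,z_j)+\ell_j(X)$.

These derivative vectors form a subspace of $\mathbb R^I$. By criticality it misses the open negative orthant. So it is annihilated by some $c\ge0$ supported in $I$, with $\sum c_j=1$.

Lemma 5 applies to $h=\sum\sqrt{c_j}\,u_j$. Each set $\{u_j>0\}$ has positive measure, so all $c_j$ are positive. Hence $R_j(u)=\lambda$ for all $j$, and
$$q(U_j,z)=0\quad\text{whenever }z\in H^1_0(\Omega),\ |z|\le CU_j.\tag{7}$$

The same argument shows that every nonzero nonnegative vector annihilating all $\ell(X)$ is strictly positive. An annihilator of dimension at least two would contain a nonzero boundary point of the orthant. So the annihilator is $\mathbb Rc$, which also proves the uniqueness of $c$.

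Fix a $(\nu-1)$-dimensional space $G$ of vector fields that $\ell$ maps isomorphically onto $c^\perp$. Define
$$f(v)=\sum c_jR_j(v)-\lambda,\qquad y_j(v)=R_j(v)-\lambda-f(v).$$
Then $y(v)\in c^\perp$ and
$$\Lambda=\lambda+f+\max_jy_j.\tag{8}$$

By the implicit function theorem, each $v$ near $u$ in $\mathcal S$ admits $X(v)\in G$ with
$$y(\Psi_{X(v)}v)=0,\qquad |X(v)|\le C|y(v)|,\qquad f(\Psi_{X(v)}v)=f(v)+o(|y(v)|)\tag{9}$$
as $v\to u$. The last estimate holds because the $X$-derivative of $f(\Psi_Xv)$ is continuous and vanishes at $(0,u)$.

*Step 2: the first inequality.* Let $0\le\eta\in C_c^\infty(\Omega)$ and $z_i^t=\min(U_i,t\eta)$ for $t>0$. Insert $z^t_i$ in (7), divide by $t$, and use dominated convergence. This gives
$$\lim_{t\downarrow0}\frac1t\int_{\{U_i<t\eta\}}|\nabla U_i|^2=-q(U_i,\eta).$$
Hence $q(U_i,\eta)\le0$ and $q(z_i^t)=O(t)$.

*Step 3: the second inequality.* Fix $j$ and set
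$$Y^t_j=(\widehat U_j+t\eta)^+,\qquad Y^t_i=(U_i-t\eta)^+=U_i-z_i^t\quad(i\ne j).$$
Then $Y^t\in\mathcal X$ and $\widehat{Y^t_j}=\widehat U_j+t\eta$. Therefore
$$E(Y^t)=2t\,q(\widehat U_j,\eta)+O(t^2).$$
By (7), $q(Y_i^t)=q(z_i^t)=O(t)$ for $i\ne j$. Subtracting, $q(Y_j^t)=O(t)$ as well.

The normalized state $v^t$ tends to $u$ in $H^1$ and satisfies
$$\|v^t-u\|=O(t),\qquad y(v^t)=O(t),\qquad f(v^t)=E(Y^t)+O(t^2).$$
By (8) and (9), there is a state at distance $O(t)$ from $u$ with energy $\lambda+2t\,q(\widehat U_j,\eta)+o(t)$. Criticality forces $q(\widehat U_j,\eta)\ge0$.

### $2\Rightarrow3$, and regularity

Take a ball $B\Subset\Omega$ so small that $q\ge0$ on $H^1_0(B)$ and that $(H-\lambda)h=0$ has a smooth positive solution near $\overline B$. By (5), $U$ minimizes $E$ among the elements of $\mathcal X$ that equal $U$ outside $B$.

For $\phi\in H^1(B)$,
$$\int_B|\nabla(h\phi)|^2+Wh^2\phi^2=\int_Bh^2|\nabla\phi|^2+\int_{\partial B}\phi^2h\,\partial_{\mathbf n}h .$$
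So $\Phi=U/h$ minimizes $\int_Bh^2|\nabla\Phi|^2$ among $\mathsf T$-valued maps with its trace.

Give $B\times S^1$ the metric $\gamma+h^4d\theta^2$, where $\gamma$ is the metric of $M$. Its volume density is $h^2$. Comparing slice by slice, the $\theta$-independent extension of $\Phi$ minimizes the Dirichlet energy.

By (A), $U$ is continuous. Let $\Sigma$ be the closed set of points in the closure of at least three $D_j$. By (A) and the coarea inequality, $\Sigma$ has locally finite $(d-2)$-dimensional measure.

Near a point outside $\Sigma$, only two components $U_i,U_j$ can be nonzero. There $\omega=U_i-U_j=\widehat U_i=-\widehat U_j$, so $(H-\lambda)\omega=0$. We have already shown that $u$ is critical, so Step 1 and Lemma 5 give $|Z|=0$.

Let $K$ be the union of $\Sigma$ and the critical zeros of these local solutions. It is relatively closed, and it has capacity zero by (B) and (C). The set $\Gamma=Z\setminus K$ has the stated properties.

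### $3\Rightarrow2$

Locally off $K$, each $U_l$ is $\omega^+$, $\omega^-$ or $0$, and each $\widehat U_l$ is $\omega$, $-\omega$ or $-|\omega|$. Kato's inequality gives condition 2 on $\Omega\setminus K$. It extends to $\Omega$ by (B). ∎

## 4. The partition operator

From now on $u$ is critical. Each $U_j$ is continuous and vanishes off $D_j$, so it lies in $H_0^1(D_j)$. It is a positive solution there, so $\lambda_1(D_j)=\lambda$.

Near a point of $\Omega\setminus K$, let $\sigma=\operatorname{sign}(U_i-U_j)$. This local sign is defined up to an overall factor $-1$, and $\sigma\psi$ is smooth. Let $\mathcal C$ consist of the functions $\varphi$ with compact support in $\Omega\setminus K$ for which $\sigma\varphi$ is locally smooth.

**Lemma 6.** $\mathcal H$ is the closure of $\mathcal C$ in $H^1(\Omega\setminus Z)$. Any bounded sequence $w_k$ in $H^1(\Omega\setminus Z)$ with $|w_k|\in H^1_0(\Omega)$ is precompact in $L^2(\Omega)$.

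*Proof.* The closure of $\mathcal C$ clearly lies in $\mathcal H$. Given $w\in\mathcal H$, use (B) to choose $0\le h_k\in C_c^\infty(\Omega\setminus K)$ tending to $|w|$ in $H^1$. Put $w_k=\max(-h_k,\min(w,h_k))$. Then $|w-w_k|=(|w|-h_k)^+\to0$ in $H^1$, so $w_k\to w$. Each $w_k$ has compact support in $\Omega\setminus K$, and $\sigma w_k$ is locally $H^1$. A partition of unity and mollification finish the approximation.

For the second claim, a subsequence converges almost everywhere by the local Rellich theorem. The absolute values are precompact in $L^2(\Omega)$ by the Rellich theorem for $H^1_0(\Omega)$. Together these give $L^2$ convergence. ∎

So $H_u$ is well defined and has discrete spectrum. If $u$ is bipartite, multiplication by $\sigma=\sum\sigma_j1_{D_j}$ maps $C_c^\infty(\Omega\setminus K)$ onto $\mathcal C$. It therefore maps $H^1_0(\Omega)$ onto $\mathcal H$ and intertwines $H$ with $H_u$.

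Let $\mathcal U=\operatorname{span}\{U_j\}\subset\mathcal H$. The form $q$ vanishes identically on $\mathcal U$. For $\varphi\in\mathcal C$, Green's formula gives
$$q(\varphi,U_j)=-\int_{\Gamma\cap\partial D_j}\varphi|_{D_j}\,|\nabla\psi|.\tag{10}$$
So $\sum\alpha_jU_j$ lies in $\ker(H_u-\lambda)$ exactly when $\alpha_i=\alpha_j$ across $\Gamma$. Since $\Omega\setminus K$ is connected,
$$\mathcal U\cap\ker(H_u-\lambda)=\mathbb R\psi.\tag{11}$$

Put $\mathcal H_0=\{w\in\mathcal H:q(w,U_j)=0\ \forall j\}$.

**Lemma 7.** The index of $q$ on $\mathcal H_0$ is $\delta$; in particular $\delta\ge0$. A subspace of $\mathcal H_0$ on which $q\le0$ has dimension at most $\delta+m+\nu-1$.

*Proof.* Modulo its $m$-dimensional kernel, $q$ is nondegenerate of index $n-1$. By (11), the image of $\mathcal U$ is an isotropic subspace of dimension $\nu-1$. It lies in a nondegenerate subspace of signature $(\nu-1,\nu-1)$. The $q$-orthogonal complement $\mathcal H_1$ of that subspace is nondegenerate of index $n-\nu$. The image of $\mathcal H_0$ is the $q$-orthogonal sum of $\mathcal H_1$ and the image of $\mathcal U$. Both claims follow. ∎

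**Lemma 8.** There is a $\delta$-dimensional space $F$ of operators $A=X\cdot\nabla+\eta$, compactly supported in $\Omega\setminus K$, such that every nonzero $A\in F$ satisfies
$$\ell(A)=0,\qquad A\psi\in\mathcal H_0,\qquad q(A\psi)<0,\qquad f(\Psi_{tA}u)=t^2q(A\psi)+O(t^3).$$

*Proof.* The space $\mathcal H_0$ is closed and has finite codimension, so $\mathcal C\cap\mathcal H_0$ is dense in it. Choose a $\delta$-dimensional subspace of $\mathcal C\cap\mathcal H_0$ on which $q$ is negative definite. Its elements are supported in a common compact subset of $\Omega\setminus K$.

Take $\chi\in C_c^\infty(\Omega\setminus K)$, supported where $|\nabla\psi|>0$ and equal to $1$ near the part of $\Gamma$ in that compact set. To each $\varphi$ in the subspace assign
$$X=\chi\varphi\,\frac{\nabla\psi}{|\nabla\psi|^2},\qquad\eta=(1-\chi)\frac\varphi\psi .$$
These are smooth, because $\varphi\nabla\psi=(\sigma\varphi)\nabla(\sigma\psi)$. They depend linearly on $\varphi$, and $A\psi=\varphi$.

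By (7), $\eta$ does not contribute to $\ell(A)$. The boundary of $D_j$ is smooth on the support of $X$; let $\mathbf n_j$ be its outer normal. The divergence theorem (Hadamard's formula) and (10) give
$$c_j\ell_j(A)=\int_{\Gamma\cap\partial D_j}|\nabla\psi|^2X\cdot \mathbf n_j=q(\varphi,U_j)=0.$$

For small $t$, the local expressions $\varphi_t=\sigma\big(e^{tA}(\sigma\psi)-\sigma\psi\big)$ define an element of $\mathcal C$. It satisfies $\varphi_t=t\varphi+O(t^2)$ in $\mathcal H$ and $|\psi+\varphi_t|=e^{tA}\psi$. Since $\psi\in\ker(H_u-\lambda)$,
$$E(e^{tA}U)=q(\psi+\varphi_t)=q(\varphi_t)=t^2q(\varphi)+O(t^3).$$
Finally, $q(e^{tA}U_j)=O(t^2)$ and $\|e^{tA}U_j\|^2=c_j+O(t)$. Hence $f(\Psi_{tA}u)=E(e^{tA}U)+O(t^3)$. ∎

## 5. Linearizing arbitrary perturbations

Let $\tau_j=2\cdot1_{D_j}-1$. For $Y\in\mathcal X$, define
$$w(Y)=\sum_j\tau_j(Y_j-U_j).$$
On $D_i$ this equals $\widehat Y_i-U_i$. Hence $w(Y)\in H^1(\Omega\setminus Z)$ and $|w(Y)|=\rho(Y)$.

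In general $w(Y)\notin\mathcal H$, because a third cell may cross the interface between two others. The next lemma shows that such crossings cost energy at first order, so they disappear in the linearization.

**Lemma 9.** Let $Y^k\in\mathcal X$ and $\varepsilon_k\downarrow0$, with $\|Y^k-U\|\le C\varepsilon_k$ and $E(Y^k)\le C\varepsilon_k^2$. Along a subsequence, $w(Y^k)/\varepsilon_k$ converges in $L^2$ to some $w\in\mathcal H$, and
$$q(w)\le\liminf E(Y^k)/\varepsilon_k^2 .$$

*Proof.* By (5), $\rho(Y^k)/\varepsilon_k$ is bounded in $H^1_0(\Omega)$, and
$$0\le q(\widehat U_l,Y^k_l)\le C'\varepsilon_k^2\qquad\text{for every }l.$$
By Lemma 6, a subsequence of $w_k=w(Y^k)/\varepsilon_k$ converges to some $w$, strongly in $L^2$ and weakly in $H^1(\Omega\setminus Z)$. Also $|w|\in H_0^1(\Omega)$. The energy bound follows from $q(w(Y^k))=q(\rho(Y^k))\le E(Y^k)$ and weak lower semicontinuity.

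It remains to check the traces. Take a cutoff $0\le\chi\le1$ near a point of $\Gamma$ between $D_i$ and $D_j$. For $l\ne i,j$ we have $\widehat U_l=-|U_i-U_j|$ there. Positivity of the functional $q(\widehat U_l,\cdot)$ and Green's formula give
$$2\int_\Gamma\chi|\nabla\psi|\,Y_l^k=q(\widehat U_l,\chi Y^k_l)\le q(\widehat U_l,Y_l^k)\le C'\varepsilon_k^2 .$$
The sum of the two traces of $w_k$ is $-2\varepsilon_k^{-1}\sum_{l\ne i,j}Y^k_l$. It therefore tends to zero in $L^1_{\rm loc}(\Gamma)$. Traces are weakly continuous, so $w\in\mathcal H$. ∎

**Lemma 10.** There are $\kappa,\varepsilon>0$ with the following property. If $Y\in\mathcal X$, $\|Y-U\|<\varepsilon$, and $w(Y)$ is $L^2$-orthogonal to all eigenfunctions of $H_u$ with eigenvalue at most $\lambda$, then
$$E(Y)\ge\kappa\|Y-U\|^2.$$

*Proof.* Otherwise apply Lemma 9 to a sequence of counterexamples, with $\varepsilon_k=\|w(Y^k)\|$. The limit $w\in\mathcal H$ has norm one, is orthogonal to those eigenfunctions, and has $q(w)\le0$. This contradicts the spectral theorem. ∎

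## 6. Proof of Theorem 2

**Step 1: product coordinates.** Let $\mathcal A=G\oplus F$. The linear map
$$\mathcal A\to(L^2)^\nu,\qquad A\mapsto\tfrac d{dt}\Psi_{tA}u\big|_{t=0},$$
is injective. Indeed, if the derivative vanishes, then each $Au_j$ is a multiple of $u_j$, so $\Psi_{tA}u=u$ for all $t$. Then $\ell(A)=0$, so $A\in F$, and Lemma 8 gives $A=0$.

Choose a bounded linear left inverse $L$, and put $\mathcal T_0=\{\xi\in\mathcal S:L(\xi-u)=0\}$. For $v$ near $u$, the equation $L(\Psi_{-A}v-u)=0$ has a unique small solution $A$, which is continuous in $v$. Hence $(A,\xi)\mapsto\Psi_A\xi$ is a homeomorphism from a neighbourhood of $(0,u)$ in $\mathcal A\times\mathcal T_0$ onto a neighbourhood of $u$ in $\mathcal S$.

**Step 2: the normal form.** At the base point, $\partial_Ay=\ell$ and $\partial_Af=0$. We may therefore replace the $G$-coordinate by $y\in c^\perp$. The coordinates are now $s\in F$ and $p=(y,\xi)$, with $p_0=(0,u)$. The new $s$-axis is tangent to $F=\ker(\ell|_{\mathcal A})$. By Lemma 8, $\partial_s^2f$ is negative definite at $(0,p_0)$.

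We apply the usual proof of the Morse lemma with parameters. The function $f(\cdot,p)$ has a unique small critical point $s_*(p)$, continuous in $p$. Taylor's formula gives
$$f(s,p)=f(s_*,p)-\langle Q(s,p)(s-s_*),s-s_*\rangle,$$
where $Q$ is positive definite and smooth in $s$, with jointly continuous derivatives. Take $Q^{1/2}(s-s_*)$ as the new coordinate $s$. By (8),
$$\Lambda=\lambda-|s|^2+g(p),\qquad g(p)=f(s_*(p),p)+\max_jy_j .$$
Restrict to a product neighbourhood $B\times\mathcal T$.

**Step 3: the sign of $g$.** Let $\mathcal N$ be the $n$-dimensional space spanned by $\psi$ and the eigenfunctions of $H_u$ below $\lambda$. Let $\pi$ be the $L^2$-orthogonal projection onto $\mathcal N$.

In case (b), put $\tilde w=w$. In case (a), use the global sign $\sigma$ and put
$$\tilde w(Y)=\sigma\sum_j\sigma_j(Y_j-U_j).$$
In case (a) we have, for every $Y\in\mathcal X$,
$$\tilde w(Y)\in\mathcal H,\qquad E(Y)=q(\psi+\tilde w(Y))=q(\tilde w(Y)).\tag{12}$$

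In either case consider
$$\Theta_p(s,a)=\pi\,\tilde w\big(a\,v(s,p)\big)\in\mathcal N,\qquad(s,a)\in B\times(0,\infty)^\nu .$$
The domain and the target both have dimension $\delta+\nu=n$. The map is jointly continuous in $(s,a,p)$. Also, $\Theta_{p_0}$ is $C^1$ and vanishes at $(0,\sqrt c)$. After a linear change of variables, its derivative there is
$$F\times\mathcal U\ni(A,z)\longmapsto\pi(A\psi+z).$$

This derivative is injective. If $\pi(A\psi+z)=0$, then
$$0\le q(A\psi+z)=q(A\psi),$$
so $A=0$. Next, $\pi z=0$ and $q(z)=0$ put $z$ in $\ker(H_u-\lambda)$. By (11) and $z\perp\psi$, we get $z=0$.

Hence $\Theta_{p_0}$ has Brouwer degree $\pm1$ on a small ball about $(0,\sqrt c)$. After shrinking $\mathcal T$, every $\Theta_p$ has a zero $(s,a)$ in that ball. Put $Y=a\,v(s,p)$. By (1),
$$g(p)\ge\Lambda(v(s,p))-\lambda\ge|a|^{-2}E(Y).$$

In case (a), $E(Y)\ge0$ by (12) and $\pi\tilde w(Y)=0$.

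In case (b), take the ball and $\mathcal T$ small enough for Lemma 10. Then $E(Y)\ge\kappa\|Y-U\|^2$. This is positive unless $v(s,p)=u$, which forces $p=p_0$.

**Step 4: local homology.** Consider $O=B_r\times\mathcal T'$, where $\mathcal T'$ is a neighbourhood of $p_0$ on which $0\le g<r^2/4$. Such sets form a neighbourhood base.

Both $O\cap\{\Lambda<\lambda\}=\{|s|^2>g(p)\}$ and $(B_r\setminus0)\times\mathcal T'$ deformation retract radially onto $\{|s|=r/2\}\times\mathcal T'$. (All three sets are empty if $\delta=0$.) The Künneth formula gives
$$H_k(O,O\cap\{\Lambda<\lambda\})\cong H_{k-\delta}(\mathcal T'),$$
compatibly with inclusions.

Since $\widehat v_i+\widehat v_j\le0$ for $i\neq j$, the functions $\big((1-t)\widehat v_j+t\widehat u_j\big)^+$ form an element of $\mathcal X$. For $v$ near $u$, normalizing them gives a continuous contraction to $u$ that fixes $u$.

Projecting to $\mathcal T$, every neighbourhood of $p_0$ contains a smaller one that is contractible within it. So $\varprojlim H_*(\mathcal T')$ is the homology of a point. ∎

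## 7. Proof of Theorem 3

Pull the eigenvalue problem on $\exp(-X)D_j$ back to $D_j$. This gives forms on the fixed space $H^1_0(D_j)$ that depend smoothly on $X$ in any finite-dimensional subspace. Since $D_j$ is connected, the lowest eigenvalue is simple. So $\mu_j$ and the pulled-back ground state are smooth in $X$. No boundary regularity is needed.

By (6), $c\cdot d\mu(0)=0$. For $X$ compactly supported in $\Omega$, we have $\mu_j(tX)\le R_j(\Psi_{tX}u)$, with equality at $t=0$. Hence $d\mu(0)X=\ell(X)$. The range of $d\mu(0)$ is therefore exactly $c^\perp$, which is complementary to the diagonal. This proves transversality and identifies $T$.

On equipartitions, $\Lambda=\sum c_j\mu_j$, and this sum has a critical point at $0$. The Hessian on $T$ is therefore
$$\operatorname{Hess}(X)=\frac{d^2}{dt^2}\Big|_{t=0}\sum_jc_j\mu_j(tX).$$

**Lower bound.** Let $0\ne A=X\cdot\nabla+\eta\in F$. Then $X\in T$ and $\mu_j(tX)\le R_j(\Psi_{tA}u)$. Lemma 8 gives $\operatorname{Hess}(X)\le2q(A\psi)<0$. So $A\mapsto X$ is injective, and the index is at least $\delta$.

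**Upper bound.** Let $X\in T$ and $\alpha\in\mathbb R^\nu$. Let $Y_j^t$ be the positive ground state of $\exp(-tX)D_j$ with norm $(1+t\alpha_j)\sqrt{c_j}$. In $L^2$,
$$Y^t_j=U_j+t\,(X\cdot\nabla U_j+z_j+\alpha_jU_j)+o(t),$$
where $z_j\in H^1_0(D_j)$ depends linearly on $X$. Because $X\in T$,
$$E(Y^t)=\tfrac12t^2\operatorname{Hess}(X)+o(t^2).$$

Put $w_X=X\cdot\nabla\psi+\sum z_j$. Then $w(Y^t)/t\to w_X+\sum\alpha_jU_j$ in $L^2$. Lemma 9 shows that $w_X\in\mathcal H$ and
$$q\Big(w_X+\sum\alpha_jU_j\Big)\le\tfrac12\operatorname{Hess}(X)\qquad\text{for all }\alpha.\tag{13}$$
The left side is affine in $\alpha$ and bounded above, so it is constant. Thus $w_X\in\mathcal H_0$.

By (13), the linear map $X\mapsto w_X$ sends any negative definite subspace of $T$ injectively to a negative definite subspace of $\mathcal H_0$. By Lemma 7, the index is at most $\delta$.

Finally, suppose $\operatorname{Hess}\le0$ on $T'\subset T$, and no nonzero field in $T'$ is tangent to $\Gamma$. The map $(X,\alpha)\mapsto w_X+\sum\alpha_jU_j$ is injective on $T'\times\mathbb R^\nu$, because its trace on $\Gamma$ is $X\cdot\nabla\psi$. By (13) and Lemma 7, $\dim T'+\nu\le\delta+m+\nu-1$. ∎

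## 8. Proof of Corollary 4

**(a)** A local minimizer is critical by definition. The normal form of Theorem 2 excludes $\delta>0$.

**(b)** Here $\dim\mathcal N=\nu$. The equation $\pi w(av)=0$ is the linear system
$$\pi\sum_ja_j\tau_jv_j=\psi .$$
Its coefficients are continuous in $v$ for the $L^2$ distance. At $v=u$ it is invertible, by the injectivity argument of §6, Step 3. So for $v$ close to $u$ in $L^2$ it has a continuous solution $a(v)$, with $a(u)=\sqrt c$. By (1) and Lemma 10,
$$|a(v)|^2(\Lambda(v)-\lambda)\ge\kappa\|a(v)v-U\|^2\ge\kappa'\|v-u\|^2 .$$
The last inequality holds because normalization is locally Lipschitz. This proves the first assertion.

Each $D_j$ is connected. Otherwise the restrictions of $\psi$ to components would span a space of dimension at least $\nu+1$ on which $q=0$. That is impossible when $n=\nu$ and $m=1$.

Now let $P^k$ be partitions with $\sum_j|D_j^k\setminus D_j|\to0$ and $\Lambda(P^k)\le\lambda$. A subsequence of their states converges in $L^2$ to a state $v$ with $R_j(v)\le\lambda$ and $v_j=0$ almost everywhere outside $D_j$.

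We claim that $v_j\in H^1_0(D_j)$. Truncating as in Lemma 6, we may assume that $v_j$ has compact support in $\Omega\setminus K$. There $D_j$ lies on one side of a smooth boundary, and $v_j$ has zero trace, which proves the claim.

By simplicity of the ground state, $v=u$. The first assertion now shows that the state of $P^k$ equals $u$ for large $k$ in the subsequence. This proves the second assertion.

**(c)** Take the unit disc, and let $j_{\beta,l}$ be the $l$-th positive zero of the Bessel function $J_\beta$. The five-sector state satisfies condition 3 of Theorem 1 with $K=\{0\}$ and
$$\psi=C\,J_{5/2}(j_{5/2,1}r)\,|\sin(5\theta/2)|.$$
Multiplying by alternating signs on the sectors identifies $H_u$ with the Dirichlet Laplacian on functions antiperiodic in $\theta$. Its eigenvalues are $j_{k+1/2,l}^2$ for $k\ge0$ and $l\ge1$, each counted twice. Bessel zeros increase with the order, and
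$$j_{1/2,1}=\pi<j_{3/2,1}<j_{5/2,1}=5.76\ldots<2\pi=j_{1/2,2}.$$
So $n=5$, $\delta=0$ and $m=2$. The eigenspace is spanned by $\psi$ and $\psi'=\partial_\theta\psi$, and $\pi\psi'=0$.

Define $a(v)$ as in (b); its construction did not use $m=1$. Put $\beta(v)=\langle w(a(v)v),\psi'\rangle$, and write $v^\alpha(r,\theta)=v(r,\theta+\alpha)$. We have $w(\sqrt c\,u^\alpha)=\alpha\psi'+o(\alpha)$ in $L^2$. Hence
$$a(u^\alpha)=\sqrt c+o(\alpha),\qquad\beta(u^\alpha)=\alpha\|\psi'\|^2+o(\alpha).$$

Fix a small $\alpha_0>0$. For $v$ close enough to $u$ in $L^2$, the numbers $\beta(v^{\pm\alpha_0})$ have opposite signs. So $\beta(v^\alpha)=0$ for some $|\alpha|<\alpha_0$. Lemma 10 applies to $a(v^\alpha)v^\alpha$ and gives
$$\Lambda(v)=\Lambda(v^\alpha)\ge\lambda+\kappa''\|v^\alpha-u\|^2 .$$
The statement about partitions follows as in (b). ∎
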